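\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wc}{\mathfrak{wc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Lattice paths and wall crossing maps]{Lattice paths and wall crossing maps for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacon and Lecouvey proved that Losev's wall crossing bijections for cyclotomic rational Cherednik algebras are given by a pairing procedure on symbols. We give a short proof of this theorem, based on one identity between the extrema of two lattice paths. Solving the identity also yields a closed formula for the bijections.
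\end{abstract}

\maketitle

\section{Introduction}

Etingof and Ginzburg \cite{EG} attached a family of rational Cherednik algebras to every complex reflection group. For the group $G(l,1,n)$, the simple objects in the category $\mathcal{O}$ of such an algebra are indexed by the $l$-partitions of $n$. When the parameter $s$ is moved to a parameter $s'$ on the other side of an essential wall, the two categories are related by a perverse equivalence due to Losev \cite{Lo1,Lo}. The resulting permutation $\wc_{s\to s'}$ of the $l$-partitions is the wall crossing bijection. It preserves supports, and so it is a tool for finding the finite dimensional simple modules.

Losev showed that $\wc_{s\to s'}$ changes only two components of an $l$-partition, and that it acts on them by an isomorphism between two $\mathfrak{sl}_\infty$-crystals. Starting from this, Jacon and Lecouvey \cite[Theorem 4.10]{JL} proved that it is computed by an explicit procedure on symbols; see \cite{SS} for an application. Their proof identifies the procedure with a combinatorial $R$-matrix by means of \cite{JL10}, which builds on the rule of Nakayashiki and Yamada \cite{NY}. It then carries this $R$-matrix to the relevant Fock spaces, and concludes by a uniqueness statement which comes from a multiplicity free decomposition in level two. The $R$-matrix can also be reached through the two commuting crystal structures on binary matrices, see van Leeuwen \cite{vL} and Gerber and Lecouvey \cite[\S 2]{GL}. In either case, one has to establish that the procedure commutes with the crystal operators, and that only one map does so.

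The purpose of this note is to prove the theorem of Jacon and Lecouvey without going through these two facts. We attach a lattice path to each bipartition and consider the identity (\ref{mirror}) below, which compares the minima of one path with the maxima of another. We check that the identity has at most one solution, that any crystal isomorphism gives a solution, and that the procedure gives a solution. Each check takes a few lines from the definitions. No $R$-matrix, jeu de taquin or Fock space module is involved, and the procedure is never compared with a crystal operator. The only result we quote for the proof is Losev's description of $\wc_{s\to s'}$ (Proposition \ref{losev}), which is also the starting point of \cite{JL}.

Some of the ingredients are familiar from other settings. Reflecting a path in its running extremum is Pitman's transform \cite{Pi}, whose relation to crystals is studied in \cite{BBO} and \cite[\S 6]{GL}. The function $v$ of \S\ref{procedure} is a version of the carrier of a box-ball system, see \cite{CKST}. Piecewise linear formulas for combinatorial $R$-matrices are well known \cite[\S 2.2]{IKT}, and so is the idea, going back to Gelfand and Tsetlin, of locating a vertex by its restrictions to Levi subalgebras. Our contribution is the argument through (\ref{mirror}).

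Section 2 introduces the paths and solves the identity. Section 3 treats the crystal isomorphisms and the procedure, and the last section deduces the theorem.

\section{Colored graphs and lattice paths}

Throughout Sections 2 and 3 we fix $\bt=(t_1,t_2)\in\Z^2$ and put $d=t_2-t_1$. All intervals are intervals of integers.

\subsection{Combinatorics of bipartitions}

Let $\la=(\lambda^1,\lambda^2)$ be a bipartition, each partition being completed by infinitely many zero parts. A node in row $a$ and column $b$ of the $k$-th component has \emph{content} $b-a+t_k$. We encode $\lambda^k$ by the set
\[
X_k=\{t_k+\lambda^k_a-a+1\mid a\geq 1\}\subset\Z .
\]
The partition $\lambda^k$ has a removable node of content $z$ exactly when $z\notin X_k$ and $z+1\in X_k$. It has an addable one exactly when $z\in X_k$ and $z+1\notin X_k$. Removing or adding this node interchanges $z$ and $z+1$ in $X_k$.

We define two graphs $\G^+_\bt$ and $\G^-_\bt$ on the set of all bipartitions, with arrows colored by $\Z$. For $z\in\Z$, write $A$ for an addable node and $R$ for a removable node of content $z$. The \emph{$z$-word} of $\la$ in $\G^+_\bt$ consists of the letter given by $\lambda^2$, if any, followed by the letter given by $\lambda^1$, if any. In $\G^-_\bt$ the components are read in the opposite order. If the word is $RA$, we erase it. What remains has the form $A^\varphi R^\varepsilon$. The operator $\widetilde e_z$ removes the node of the leftmost $R$, and $\widetilde f_z$ adds the node of the rightmost $A$; the result is $0$ if there is no such letter. We draw an arrow of color $z$ from $\la$ to $\widetilde f_z\la$ when the latter is nonzero, and $\widetilde e_z$ follows these arrows backwards. Thus $\varphi$ and $\varepsilon$ are the numbers of times that $\widetilde f_z$ and $\widetilde e_z$ can be applied to $\la$.

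These are the two $\mathfrak{sl}_\infty$-crystals of level two and charge $\bt$. By a \emph{crystal isomorphism} between them we mean an isomorphism of oriented graphs which preserves the colors.

\subsection{The path of a bipartition}

For $x\in\Z$, set
\[
w_\la(x)=\one_{X_1}(x)+\one_{X_2}(x),\qquad
h_\la(x)=\sum_{y\leq x}\bigl(\one_{X_2}(y)-\one_{X_1}(y)\bigr).
\]
We call $h_\la$ the \emph{path} of $\la$, and $h_\la(x)-h_\la(x-1)$ its \emph{step} at $x$. This step is $\pm1$ if $w_\la(x)=1$, and $0$ otherwise. The pair $(w_\la,h_\la)$ equals $(2,0)$ for $x\ll0$ and $(0,d)$ for $x\gg0$. It determines $X_1$ and $X_2$, and hence $\la$.

\begin{definition}
Let $\la$ and $\bmu$ be bipartitions and put $u=\frac12(h_\la+h_\bmu)$. We say that $\bmu$ is a \emph{mirror} of $\la$ if $w_\bmu=w_\la$ and
\begin{equation}\label{mirror}
\min_{[p,q]}h_\la+\max_{[p,q]}h_\bmu=u(p)+u(q)\qquad\text{for all }p\leq q.
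\end{equation}
\end{definition}

\begin{lemma}\label{unique}
A bipartition $\la$ has at most one mirror $\bmu$. Its path is $h_\bmu=2u-h_\la$, where
\begin{equation}\label{formula}
u(x)=\min\Bigl(d+\min_{y\leq x}h_\la(y),\ \min_{y\geq x}h_\la(y)\Bigr)-\min_{\Z}h_\la .
\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{mirror}) to $[p,x]$, $[x,q]$ and $[p,q]$ with $p\ll0\ll q$, so that $u(p)=0$ and $u(q)=d$. We get
\begin{align*}
\max_{y\leq x}h_\bmu(y)&=u(x)-\min_{y\leq x}h_\la(y),\\
\max_{y\geq x}h_\bmu(y)&=u(x)+d-\min_{y\geq x}h_\la(y),\\
\max_{\Z}h_\bmu&=d-\min_{\Z}h_\la .
\end{align*}
The third quantity is the larger of the first two, and this is (\ref{formula}). So $\la$ determines both $h_\bmu$ and $w_\bmu$.
\end{proof}

\section{Description of the crystal isomorphisms}

\subsection{Crystal isomorphisms}

\begin{proposition}\label{crystal}
Let $\theta:\G^+_\bt\to\G^-_\bt$ be a crystal isomorphism. For every bipartition $\la$, the image $\bmu=\theta(\la)$ is a mirror of $\la$.
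\end{proposition}

\begin{proof}
In both graphs, $\varphi-\varepsilon$ is the number of addable nodes of content $z$ minus the number of removable ones, that is, $w(z)-w(z+1)$. Since $\theta$ preserves $\varphi$ and $\varepsilon$, and $w(z)=2$ for $z\ll0$, we have $w_\bmu=w_\la$.

Fix $p\leq q$. The identity (\ref{mirror}) can be written $D^+(\la)=D^-(\bmu)$, where
\[
D^+(\la)=h_\la(p)+h_\la(q)-2\min_{[p,q]}h_\la,\quad
D^-(\bmu)=2\max_{[p,q]}h_\bmu-h_\bmu(p)-h_\bmu(q).
\]
Call a color $z$ \emph{inner} if $p<z<q$. We make two observations about $\G^+_\bt$.

\smallskip
(a) \emph{$D^+$ is constant along arrows of inner color $z$.} The paths of the two ends of such an arrow agree outside $z$. Now a path has a strict local minimum at $z$ only if $z\in X_1\setminus X_2$ and $z+1\in X_2\setminus X_1$. The $z$-word is then $RA$, and the vertex lies on no arrow of color $z$. So neither of our two paths has a strict local minimum at $z$, and each attains its minimum over $[p,q]$ at a point other than $z$. The two minima are therefore equal.

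\smallskip
(b) \emph{If $\widetilde e_z\la=0$ for all inner $z$, then $D^+(\la)=\#\{x\in(p,q]\mid w_\la(x)=1\}$.} An $R$ given by $\lambda^1$ ends its word and is never erased. So $\lambda^1$ has no removable node of inner content, which means that $X_1\cap(p,q]=(p,k]$ for some $k\in[p,q]$. Then $h_\la$ weakly decreases on $[p,k]$ and weakly increases on $[k,q]$. Hence $D^+(\la)$ counts its nonzero steps in $(p,q]$.

\smallskip
Exchanging the two components and the two charges turns $h$ into $-h$, so (a) and (b) also hold for $D^-$ in $\G^-_\bt$. By (a), neither $D^+(\la)$ nor $D^-(\bmu)$ changes if we replace $\la$ and $\bmu$ by $\widetilde e_z\la\neq0$ and $\widetilde e_z\bmu=\theta(\widetilde e_z\la)$, with $z$ inner. This lowers the rank, so we may assume that all inner $\widetilde e_z$ kill $\la$, and hence $\bmu$. Then $D^+(\la)=D^-(\bmu)$ by (b), because $w_\la=w_\bmu$.
\end{proof}

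\subsection{The combinatorial procedure}\label{procedure}

We recall the map defined in \cite[\S 3.2]{JL}. Choose $\alpha<\omega$ such that $w_\la(x)=2$ for $x\leq\alpha$ and $w_\la(x)=0$ for $x>\omega$. The \emph{symbol} of $\la$ has the two rows $L_k=X_k\cap(\alpha,\omega]$, and $|L_2|-|L_1|=d$. (A particular $\alpha$ is fixed in \cite{JL}; our proof will show that the choice does not matter.) Arrange the elements of $(\alpha,\omega]$ on a circle, with $\alpha+1$ following $\omega$.

\begin{itemize}
\item If $d\geq0$, take the entries $x$ of $L_1$ from smallest to largest. Starting at $x$ itself, walk around the circle in the decreasing direction, and pair $x$ with the first entry of $L_2$ which is still unpaired.
\item If $d<0$, take the entries $x$ of $L_2$ from smallest to largest. Starting at $x$ itself, walk in the increasing direction, and pair $x$ with the first entry of $L_1$ which is still unpaired.
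\end{itemize}
The two entries of each pair now exchange rows. The entries which were never paired form a subset $U$ of the longer row, and they stay where they are.

In both cases, the walk which creates a pair covers the closed \emph{arc} going in the increasing direction from its entry in $L_2$ to its entry in $L_1$. The arc is a single point if these entries are equal. Observe that
\begin{equation}\label{arcs}
\text{no arc contains an element of }U,
\end{equation}
since the walk would have stopped at that element and paired it. In particular $U$ does not meet the shorter row, so the new rows have no repeated entries. They have the same lengths as the old ones, and thus form the symbol of a bipartition of charge $\bt$. We denote it by $\Phi_\bt(\la)$. This is the map written $\Phi^\infty_{(t_1,t_2)}$ in \cite{JL}.

\begin{proposition}\label{pairing}
The bipartition $\bmu=\Phi_\bt(\la)$ is a mirror of $\la$.
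\end{proposition}

\begin{proof}
Entries only change rows, so $w_\bmu=w_\la$. The paths $h_\la$ and $h_\bmu$ have opposite steps at each $x\notin U$, and both have the step $\operatorname{sign}(d)$ at each $x\in U$. Hence $u=\frac12(h_\la+h_\bmu)$ is monotone, and its nonzero steps are at the elements of $U$.

For $x\in(\alpha,\omega]$, let $v(x)\geq0$ be the number of arcs which use the edge from $x$ to its successor on the circle. For all other $x$, put $v(x)=v(\omega)$. If $x\in U$, then $v(x-1)=v(x)=0$ by (\ref{arcs}). If $x\notin U$, then $v(x)-v(x-1)$ is the number of arcs starting at $x$ minus the number ending at $x$, which is the step of $h_\la$ at $x$. So $v$ has the same steps as $\frac12(h_\la-h_\bmu)$, and the two functions differ by a constant. Therefore
\[
\min_{[p,q]}h_\la+\max_{[p,q]}h_\bmu=\min_{[p,q]}(u+v)+\max_{[p,q]}(u-v).
\]
If $U$ does not meet $(p,q]$, then $u$ is constant on $[p,q]$ and the right side is $2u(p)=u(p)+u(q)$. Otherwise, let $x$ and $x'$ be the first and last elements of $U\cap(p,q]$. The two extreme values $u(p)$ and $u(q)$ of $u$ on $[p,q]$ are taken at $x-1$ and $x'$, where $v$ vanishes. As $v\geq0$, the right side is $\min_{[p,q]}u+\max_{[p,q]}u=u(p)+u(q)$.
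\end{proof}

Lemma \ref{unique} and the two propositions immediately give the following.

\begin{corollary}\label{rigid}
Every crystal isomorphism from $\G^+_\bt$ to $\G^-_\bt$ is equal to $\Phi_\bt$.
\end{corollary}

\begin{example}
Take $\bt=(2,3)$ and $\la=((2),(3,3,2))$, with $\alpha=0$ and $\omega=6$. Then $L_1=\{1,4\}$ and $L_2=\{3,5,6\}$. The procedure pairs $1$ with $6$ and $4$ with $3$, so $U=\{5\}$. The new rows are $\{3,6\}$ and $\{1,4,5\}$, which gives $\bmu=((4,2),(2,2))$. The functions used above are
\[
\begin{array}{c|rrrrrrr}
x&0&1&2&3&4&5&6\\ \hline
h_\la&0&-1&-1&0&-1&0&1\\
h_\bmu&0&1&1&0&1&2&1\\
u&0&0&0&0&0&1&1\\
v&1&0&0&1&0&0&1
\end{array}
\]
and the row of $u$ agrees with (\ref{formula}).
\end{example}

\section{Wall crossing bijections for Cherednik algebras}

\subsection{Parameters and essential walls}

We use the parameters $s=(\kappa,\mathbf{s})$, with $\mathbf{s}=(s_1,\ldots,s_l)$, of \cite{Lo,JL} for the rational Cherednik algebra of $G(l,1,n)$. Our standing assumption is that of \cite[\S 4]{JL}.

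\begin{condition}\label{cond}
We have $\kappa=r/e$ with $r$ and $e$ coprime positive integers, and $rs_k\in\Z$ for $k=1,\ldots,l$.
\end{condition}

Put $m_k=s_k-k/(\kappa l)$, and let $c_k$ be the element of $\{0,\ldots,e-1\}$ such that $\kappa(s_k-c_k)\in\Z$. Write $\mathbf{m}=(m_1,\ldots,m_l)$ and $\mathbf{c}=(c_1,\ldots,c_l)$. The \emph{essential walls} considered in \cite{JL} have the equations
\begin{equation}\label{wall}
m_i-m_j=\delta,
\end{equation}
where $i\neq j$ and $\delta$ is an integer with $|\delta|<n$ and $s_i-s_j-\delta\in\kappa^{-1}\Z$. The integer $c_i-c_j-\delta$ then lies in $\kappa^{-1}\Z\cap\Z=e\Z$. We write it as $Ne$ and attach to the wall the charge
\[
\bt=(c_i-Ne,\ c_j),\qquad\text{so that }t_1-t_2=\delta .
\]

From now on, $s$ and $s'=(\kappa',\mathbf{s}')$ satisfy Condition \ref{cond}, the differences $\kappa-\kappa'$ and $\kappa s_k-\kappa's'_k$ are integers, and (\ref{wall}) is the only essential wall separating $s$ from $s'$. The two parameters have the same $e$ and the same $\mathbf{c}$. We let $\mathbf{m}'$ be the tuple attached to $s'$.

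\begin{definition}[{\cite[\S 3.2]{JL}}]\label{Psi}
The map $\Psi^{\mathbf{c}}_{\mathbf{m},\mathbf{m}'}$ on $l$-partitions fixes the components $\lambda^k$ with $k\neq i,j$. It replaces $(\lambda^i,\lambda^j)$ by its image under $\Phi_\bt$ if $m_i-m_j>\delta$, and under $\Phi_\bt^{-1}$ if $m_i-m_j<\delta$.
\end{definition}

The invertibility of $\Phi_\bt$ will be part of the proof below.

\subsection{Relation with the combinatorial procedure}

Here is the result of Losev that we use, in the conventions of \cite{JL}.

\begin{proposition}[{\cite[\S 5.4, Proposition 5.9]{Lo}}]\label{losev}
There is a crystal isomorphism $\theta$, from $\G^+_\bt$ to $\G^-_\bt$ if $m_i-m_j>\delta$ and from $\G^-_\bt$ to $\G^+_\bt$ if $m_i-m_j<\delta$, with the following property. The bijection $\wc_{s\to s'}$ fixes the components $\lambda^k$ with $k\neq i,j$ and replaces $(\lambda^i,\lambda^j)$ by $\theta(\lambda^i,\lambda^j)$.
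\end{proposition}

The signs reflect the order on nodes which defines the crystal of the category $\mathcal{O}$. A node in row $a$ and column $b$ of the $k$-th component is ranked by $b-a+m_k$. So, of two nodes in the components $i$ and $j$ with the same content for $\bt$, the one in the component $i$ comes last exactly when $m_i-m_j>\delta$. Losev also states that $\theta$ is the only rank preserving isomorphism; we do not use this.

\begin{remark}
The colors in Proposition \ref{losev} are integers although $e$ is finite. The reason is that $\wc_{s\to s'}$ depends only on the wall \cite[\S 3.1]{Lo}, and so can be computed at a parameter with $\kappa$ irrational. The restatement in \cite[Proposition 4.9]{JL} has to be read in this way, in agreement with the uniqueness statement \cite[Proposition 3.5]{JL}. Colors modulo $e$ would not determine the map. For instance, if $e=2$, $\mathbf{c}=(0,0)$ and $m_1-m_2>2$, then $(\emptyset,(3))$ and $(\emptyset,(1,1,1))$ are highest weight vertices with the same rank and weight.
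\end{remark}

\begin{theorem}[Jacon--Lecouvey]\label{main}
We have $\wc_{s\to s'}=\Psi^{\mathbf{c}}_{\mathbf{m},\mathbf{m}'}$.
\end{theorem}

\begin{proof}
Let $\theta$ be as in Proposition \ref{losev}. Apply Corollary \ref{rigid} to $\theta$ if $m_i-m_j>\delta$, and to $\theta^{-1}$ if $m_i-m_j<\delta$. It shows that $\Phi_\bt$ is a bijection, and that $\theta=\Phi_\bt$ in the first case and $\theta=\Phi_\bt^{-1}$ in the second. Comparing with Definition \ref{Psi} proves the theorem.
\end{proof}

\begin{remark}
The facts about the procedure which enter the original proof now come out as consequences. The map $\Phi_\bt=\theta^{\pm1}$ is a crystal isomorphism from $\G^+_\bt$ to $\G^-_\bt$, and by Corollary \ref{rigid} it is the only one. Since $\wc_{s\to s'}$ intertwines the $\widehat{\mathfrak{sl}}_e$-crystals on $l$-partitions of rank at most $n$ \cite[Proposition 1.2]{Lo}, so does $\Psi^{\mathbf{c}}_{\mathbf{m},\mathbf{m}'}$. Finally, Lemma \ref{unique} expresses $\Phi_\bt$ by a closed formula, valid for both signs of $d$, in which no pairing appears.
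\end{remark}

\end{document}
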